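\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,titlesec}
\titlelabel{\thetitle.\quad}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ls}{\mathcal{L}}

\title{Nonrandomized Rank Tests That Are Exactly Unbiased and as Efficient as the Classical Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A test is unbiased if it rejects at least as often under every alternative as under the null hypothesis. The two-sided Wilcoxon test lacks this property, and the known constructions that have it against all alternatives give up efficiency. We show that no such sacrifice is needed. Given any two-sample tests that are unbiased in the local limit, we construct, for all large samples of comparable size, nonrandomized rank tests that (i) have size at most alpha, (ii) have power strictly above their size whenever the two continuous distributions differ, and (iii) have the same limiting local power as the given tests. In the case of the Wilcoxon test, the power lost tends to zero uniformly over all pairs of distributions. One step of the construction removes bias by counting independent rank patterns that fall on the diagonal of a grid of equally likely cells. Another removes randomization while keeping unbiasedness exact. We also obtain adaptive unbiased tests of shift and randomized tests of independence and symmetry.
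\end{abstract}

\section{\centering INTRODUCTION}

Rank tests are a standard way to compare two samples, because their type~1 error is known exactly whatever the common continuous distribution. It is natural also to ask that a difference between the populations should never make rejection less likely. One-sided rank tests with monotone scores have this property against stochastically ordered alternatives. \citet[p.~240]{L59} raised the question for their two-sided versions, and the answer turned out to be negative. In this article we determine which limiting power functions are compatible with exact unbiasedness against \emph{all} alternatives. We find that the only restriction is the obvious one, that the limit must itself be unbiased.

The difficulty is that an alternative can change the spread or the skewness of a rank statistic as well as its center. A normal approximation cannot settle the matter. Power and size coincide on the null hypothesis, so an arbitrarily small approximation error can reverse the inequality between them nearby, and there are infinitely many directions in which to leave the null.

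\citet{S65} showed that the two-sided Wilcoxon test can be biased, and \citet{S06} showed that this can happen with equal sample sizes. \citet{A95} found bias in the signed rank test. \citet{JK12} stressed the problem in multivariate models and constructed rank tests that are unbiased against a class of location and scale alternatives. \citet{ML23} review this literature.

The closest result to ours is that of \citet{L51}, who proved that strictly unbiased and consistent tests exist for the two-sample, independence and symmetry problems. His two-sample test counts disjoint quadruples in which both observations of one sample lie below both of the other. The probability of this event exceeds $1/3$ by a multiple of $\int(F-G)^2dF$, so the test has no power beyond its size at distance $N^{-1/2}$ from the null. One can do better by dichotomizing the data and applying the uniformly most powerful unbiased test for a $2\times2$ table, but this has at best the efficiency of the median test. To our knowledge it has remained open whether any test that is unbiased against all alternatives can match the Wilcoxon or normal scores test for general sample sizes, even if randomization is allowed. We obtain such tests without randomization.

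Our starting point is a construction of \citet{MC21} for the null hypothesis of no mediation. They divide the range of each of two independent statistics into equally likely intervals and reject on the diagonal squares of the resulting grid, which removes the bias of the joint significance test. Related regions appear in \citet{NS87} and \citet{B89}. We apply the device to independent copies of one rank pattern. The probability of the diagonal then exceeds its null value by a sum of squares under every alternative, and a small amount of this excess is enough to pay for the bias of an efficient test.

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:cells} treats finitely many equally likely cells, and Section~\ref{sec:rank} gives the main results. Section~\ref{sec:other} covers adaptation and other hypotheses, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Materials.

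\section{\centering PRELIMINARIES}
\label{sec:prelim}

Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ be independent samples from continuous distribution functions $F$ and $G$, and let $N=m+n$. We test $H_0:F=G$ against $H_1:F\neq G$ at a fixed level $\alpha\in(0,1)$. Limits are taken along an arbitrary sequence of sample sizes with $N\to\infty$ and $n/N\to\lambda\in(0,1)$.

Put $W_i=1$ if the $i$th smallest pooled observation is a $Y$, and $W_i=0$ otherwise. Then $W$ lies in the set $\W$ of binary words of length $N$ with $n$ ones. Under $H_0$ it is uniform on $\W$ and independent of the pooled order statistics. We write $P_0$ and $E_0$ for null probability and expectation. A \emph{rank test} is a function $\psi:\W\to[0,1]$, and it is \emph{nonrandomized} if it is the indicator of a set. It is \emph{unbiased} if $E_{F,G}\psi\geq E_0\psi$ for all $F,G$, and \emph{strictly unbiased} if the inequality is strict whenever $F\neq G$.

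Let $\Delta=G-F$ and $\rho=\int\Delta^2dF$. Integrating $\Delta^2d\Delta$ over the line and over half-lines gives
\begin{equation}\label{eq:rho}
\rho=\int\Delta^2dG,\qquad \|\Delta\|_\infty^3\leq3\rho .
\end{equation}

To describe efficiency, let $\Hs=\{h\in L^2(0,1):\int h=0\}$. For a continuous $F_0$ define
\[
S_N(h)=\sqrt{\frac{mn}{N}}\Big[\frac1n\sum_{j}h\{F_0(Y_j)\}-\frac1m\sum_{i}h\{F_0(X_i)\}\Big].
\]
When $F=G=F_0$, this has mean zero and variance $\|h\|^2$. We call $(F_N,G_N)$ a \emph{local alternative with direction $h$} if its log likelihood ratio against $F=G=F_0$ is $S_N(h)-\|h\|^2/2+o_P(1)$ under the latter law. Every $h$ occurs. For example, take the densities $1-\sqrt{n/(mN)}\,h_N\circ F_0$ and $1+\sqrt{m/(nN)}\,h_N\circ F_0$ with respect to $F_0$, where $h_N\to h$ in $\Hs$ and $\|h_N\|_\infty=o(\sqrt N)$. For a density $f$ with finite Fisher information, a suitably centered shift of size $\theta\sqrt{N/(mn)}$ has direction $\theta J_f$, where $J_f=-(f'/f)\circ F_0^{-1}$ \citep{HS67}. A sequence of tests has \emph{limiting power $\pi$ at $F_0$} if its power tends to $\pi(h)$ along every local alternative with direction $h$.

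The bias of the Wilcoxon test need not disappear in large samples. If $G$ is concentrated near the median of $F$, the variance of the standardized statistic is close to $3\lambda$, so for $\lambda<1/3$ the power can stay below $\alpha$ \citep[see][]{P64}. Unbiasedness also imposes exact constraints at every sample size. In the mediation problem, completeness forces the conditional rejection probability of a similar test to be constant \citep{MC21}. The counterpart for ranks is the following.

\begin{proposition}\label{prop:neyman}
If $\psi$ is an unbiased rank test of size $\alpha$, then $E_0(\psi\mid W_i=1)=\alpha$ for $i=1,\ldots,N$.
\end{proposition}

An unbiased rejection region must therefore have exactly the same number of ones in each position.

\section{\centering UNBIASED TESTS FOR EQUALLY LIKELY CELLS}
\label{sec:cells}

If $V$ and $V'$ are independent with law $p$ on $\{1,\ldots,M\}$, the probability that $(V,V')$ falls on the diagonal is
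\[
\Pr(V=V')=\frac1M+\sum_v\Big(p_v-\frac1M\Big)^2 .
\]
Rejecting on the diagonal is thus strictly unbiased for the hypothesis that $p$ is uniform. We also use a signed version. Let $D_i=I(Y_i\leq X_3)-I(X_i\leq X_3)$ for $i=1,2$. Given $X_3$, these are independent with common mean $\Delta(X_3)$, so
\begin{equation}\label{eq:D}
E_{F,G}(D_1D_2)=\rho .
\end{equation}

Now let $V_1,\ldots,V_B$ be independent with law $p$ and cell counts $C_v$. Put $\Ls=\{z\in\mathbb R^M:\sum_vz_v=0\}$ and
\[
Z_B=\sqrt{M/B}\,(C_v-B/M)_v,\qquad \theta=E_pZ_B=\sqrt{MB}\,(p_v-1/M)_v .
\]
Then $|Z_B|^2=(M/B)\,\#\{(b,b'):V_b=V_{b'}\}-B$ counts the pairs on the diagonal. Tests based on this count alone are known to be unbiased \citep{CS75}. We use it to correct other tests. Let $Z$ be standard normal on $\Ls$.

\begin{theorem}\label{thm:cells}
Let $\varphi:\Ls\to[0,1]$ be continuous with $E\varphi(Z+\theta)\geq E\varphi(Z)=\alpha$ for all $\theta\in\Ls$, and let $\varepsilon\in(0,1]$. There is an $R\geq\sqrt{M/\varepsilon}$ such that, for all large $B$, some $g_B:\Ls\to[0,1]$ satisfies
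\begin{enumerate}
\item[(i)] $|g_B(z)-\varphi(z)|\leq2\varepsilon$ for $|z|\leq R$, and $g_B(z)=1$ for $|z|>R$;
\item[(ii)] $E_p\,g_B(Z_B)\geq\alpha$ for every $p$, with equality exactly when $p$ is uniform.
\end{enumerate}
\end{theorem}

The proof mixes $\varphi$ with a small multiple of a test that increases with the diagonal count, and rejects outright when the count is very large. An affine adjustment then gives the power function the value $\alpha$ and slope zero at the null.

\section{\centering UNBIASED RANK TESTS}
\label{sec:rank}

\subsection{Matching a Given Limiting Power}

Divide the two samples into many small blocks and let $V_b$ be the word formed within block $b$. Under any $(F,G)$ these words are independent and identically distributed on a finite set, and under $H_0$ they are uniform. Theorem~\ref{thm:cells} therefore covers all alternatives at once. If the blocks grow slowly, ranking within blocks loses a vanishing amount of local information.

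\begin{theorem}\label{thm:main}
Suppose that some sequence of tests, not necessarily rank tests, has limiting power $\pi$ at some $F_0$, and that $\pi(h)\geq\pi(0)=\alpha$ for all $h\in\Hs$. Then for all large $N$ there are sets $\mathcal E_N\subset\W$ such that
\begin{enumerate}
\item[(i)] $\alpha-N/|\W|\leq P_0(\mathcal E_N)\leq\alpha$;
\item[(ii)] $P_{F,G}(\mathcal E_N)>P_0(\mathcal E_N)$ for all continuous $F\neq G$;
\item[(iii)] the tests rejecting on $\mathcal E_N$ have limiting power $\pi$ at every $F_0$;
\item[(iv)] $P_{F,G}(\mathcal E_N)\to1$ for every fixed $F\neq G$.
\end{enumerate}
\end{theorem}

Statement (ii) holds exactly at each of these sample sizes. The hypothesis on $\pi$ is plainly necessary for (i)--(iii), so the theorem characterizes the limiting power functions of unbiased tests.

Let $z_\alpha$ be the upper $\alpha/2$ normal quantile and let $\pi_2(\tau)=\Pr\{|\mathcal N(\tau,1)|>z_\alpha\}$. A two-sided linear rank test with score function $J\in\Hs$, $\|J\|=1$, has limiting power $\pi_2(\langle h,J\rangle)\geq\alpha$ \citep{HS67}. The limiting acceptance regions of the usual omnibus tests are symmetric convex sets for a Brownian bridge with drift $\int_0^uh$, so $\pi\geq\alpha$ by the inequality of \citet{An55}.

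\begin{corollary}
The two-sided Wilcoxon, normal scores and Savage tests, and the Kolmogorov--Smirnov, Cram\'er--von Mises and Anderson--Darling tests, each have a nonrandomized rank counterpart that is strictly unbiased for all large $N$, is consistent, and has the same limiting power in every direction.
\end{corollary}

For the Wilcoxon test the comparison is not confined to local alternatives.

\begin{theorem}\label{thm:wilcoxon}
Let $\varphi_N$ be the two-sided Wilcoxon test of level $\alpha$. The corresponding sets in Theorem~\ref{thm:main} can be chosen so that
\[
\limsup_{N\to\infty}\ \sup_{F,G}\ \{E_{F,G}\varphi_N-P_{F,G}(\mathcal E_N)\}\leq0 .
\]
\end{theorem}

\subsection{Removing the Randomization}

A test built from blocks depends on how the observations are assigned to them. Averaging over assignments gives a rank test, but a randomized one. Ordinary rounding of its values is not enough, because an error of one word in any of the equations of Proposition~\ref{prop:neyman} produces bias. The next theorem supplies the remaining step. Let $q=\lfloor\sqrt N\rfloor$, and let $\Fs$ be the set of words with fewer than $2q+2$ runs of ones. Then $|\Fs|=\exp\{O(\sqrt N\log N)\}$, so $P_0(\Fs)\to0$.

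\begin{theorem}\label{thm:round}
For all large $N$ the following holds. For every unbiased rank test $\psi$ of size $\alpha$ there is a set $\mathcal E\subset\W$ that satisfies (i) and (ii) of Theorem~\ref{thm:main}, and for which
\[
-2/N\leq P_{F,G}(\mathcal E)-E_{F,G}\psi\leq2/N+P_{F,G}(\Fs)\qquad\text{for all }F,G .
\]
\end{theorem}

We first use \eqref{eq:D} to create a margin of power proportional to $\rho$. We then round at random, as in \citet{RT87}, and restore the equations of Proposition~\ref{prop:neyman} inside a reserve of words that is large but unlikely under every $(F,G)$. The reserve plays the role of an absorbing set in combinatorics \citep{RRS06}.

\section{\centering ADAPTATION AND OTHER HYPOTHESES}
\label{sec:other}

In the shift model with known density $f$, the best limiting power of asymptotically unbiased tests is $\pi_2(\theta\|J_f\|)$. Exactly unbiased tests attain it without knowledge of $f$.

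\begin{corollary}\label{cor:adapt}
There is one sequence of nonrandomized tests, distribution-free under $H_0$ with size at most $\alpha$ and strictly unbiased for all large $N$, whose power at the shift $\theta\sqrt{N/(mn)}$ tends to $\pi_2(\theta\|J_f\|)$ for every $\theta$ and every $f$ with finite Fisher information.
\end{corollary}

The block construction also applies to two further problems of \citet{L51}. For \emph{independence}, we observe $N$ independent copies of a pair $(X,Y)$ with continuous margins. The directions are $h\in\Hs\otimes\Hs$, and $S_N(h)=N^{-1/2}\sum_ih(U_i,U_i')$, where $U_i,U_i'$ are the null probability transforms of the two coordinates. For \emph{symmetry} about zero, we observe $N$ independent copies of a continuous $X$. The directions are $h\in L^2(0,1)$, and $S_N(h)=N^{-1/2}\sum_i\mathrm{sign}(X_i)h(U_i)$, where $U_i$ is the null probability transform of $|X_i|$. Local alternatives and limiting power are defined from $S_N$ as before.

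\begin{theorem}\label{thm:other}
In either problem, suppose that some sequence of tests has limiting power $\pi\geq\pi(0)=\alpha$ at some null law. Then for all large $N$ there are possibly randomized tests of size $\alpha$, based on ranks or signed ranks, that are unbiased against all alternatives, are consistent, and have limiting power $\pi$.
\end{theorem}

This covers the two-sided tests of Spearman and Kendall and the Wilcoxon signed rank test.

\section{\centering DISCUSSION}
\label{sec:disc}

We have shown that exact unbiasedness places no restriction on local power beyond unbiasedness in the limit, and that in the two-sample problem it does not require randomization. These are existence results. The proofs give no useful bound on the sample size needed, and the rounding step does not give a practical algorithm. For this reason we report no numerical work.

There is also a cost in interpretation. As with the diagonal tests for mediation, the rejection regions need not be monotone in the classical statistic or nested in $\alpha$. The regions that replace the Wilcoxon test reject for large differences in spread, so a rejection supports $F\neq G$ but does not identify a direction of shift.

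We do not treat $n/N\to0$, and we have removed the randomization only in the two-sample problem. It would also be useful to know the best possible rate in Theorem~\ref{thm:wilcoxon}.

\begin{thebibliography}{99}
\bibitem[Amrhein(1995)]{A95} Amrhein, P. (1995). An example of a two-sided Wilcoxon signed rank test which is not unbiased. \emph{Ann. Inst. Statist. Math.} 47, 167--170.
\bibitem[Anderson(1955)]{An55} Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[Berger(1989)]{B89} Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. \emph{J. Amer. Statist. Assoc.} 84, 192--199.
\bibitem[Cohen and Sackrowitz(1975)]{CS75} Cohen, A. and Sackrowitz, H. B. (1975). Unbiasedness of the chi-square, likelihood ratio, and other goodness of fit tests for the equal cell case. \emph{Ann. Statist.} 3, 959--964.
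\bibitem[H\'ajek and \v{S}id\'ak(1967)]{HS67} H\'ajek, J. and \v{S}id\'ak, Z. (1967). \emph{Theory of Rank Tests}. Academic Press.
\bibitem[Jure\v{c}kov\'a and Kalina(2012)]{JK12} Jure\v{c}kov\'a, J. and Kalina, J. (2012). Nonparametric multivariate rank tests and their unbiasedness. \emph{Bernoulli} 18, 229--251.
\bibitem[Lehmann(1951)]{L51} Lehmann, E. L. (1951). Consistency and unbiasedness of certain nonparametric tests. \emph{Ann. Math. Statist.} 22, 165--179.
\bibitem[Lehmann(1959)]{L59} Lehmann, E. L. (1959). \emph{Testing Statistical Hypotheses}. Wiley.
\bibitem[Miles and Chambaz(2021)]{MC21} Miles, C. H. and Chambaz, A. (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.
\bibitem[Murakami and Lee(2023)]{ML23} Murakami, H. and Lee, S.-K. (2023). On unbiasedness and biasedness of the Wilcoxon and some nonparametric tests. \emph{WIREs Comput. Stat.} 15(3).
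\bibitem[Nomakuchi and Sakata(1987)]{NS87} Nomakuchi, K. and Sakata, T. (1987). A note on testing two-dimensional normal mean. \emph{Ann. Inst. Statist. Math.} 39, 489--495.
\bibitem[Pratt(1964)]{P64} Pratt, J. W. (1964). Robustness of some procedures for the two-sample location problem. \emph{J. Amer. Statist. Assoc.} 59, 665--680.
\bibitem[Raghavan and Thompson(1987)]{RT87} Raghavan, P. and Thompson, C. D. (1987). Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7, 365--374.
\bibitem[R\"odl et al.(2006)]{RRS06} R\"odl, V., Ruci\'nski, A. and Szemer\'edi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15, 229--251.
\bibitem[Sugiura(1965)]{S65} Sugiura, N. (1965). An example of the two-sided Wilcoxon test which is not unbiased. \emph{Ann. Inst. Statist. Math.} 17, 261--263.
\bibitem[Sugiura et al.(2006)]{S06} Sugiura, N., Murakami, H., Lee, S. K. and Maeda, Y. (2006). Biased and unbiased two-sided Wilcoxon tests for equal sample sizes. \emph{Ann. Inst. Statist. Math.} 58, 93--100.
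\bibitem[van der Vaart(1998)]{V98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

\newpage
\appendix
\begin{center}\textbf{\Large Supplementary Materials}\end{center}

\section{Auxiliary lemmas}

Throughout, $\nu=\min(\alpha,1-\alpha)/2$, and $e_1,e_2,\ldots$ are the orthonormal Legendre polynomials on $(0,1)$ of degrees $1,2,\ldots$, with $e_1$ increasing. They form a basis of $\Hs$.

Let $f:\W\to\mathbb R$ and $b(s)=E_{F,F+s\Delta}f$. Delete $r$ of the $Y$'s. The remaining observations cut the line into gaps $I_1,\ldots,I_{N-r+1}$. Write $\Delta(I)$ for the increment of $\Delta$ over $I$, and $W^{i_1\cdots i_r}$ for the word obtained by inserting a one in each of the gaps $i_1,\ldots,i_r$. Differentiating the product measure gives
\begin{equation}\label{eq:deriv}
b^{(r)}(s)=\frac{n!}{(n-r)!}\,E_{F,F+s\Delta}\sum_{i_1,\ldots,i_r}f(W^{i_1\cdots i_r})\,\Delta(I_{i_1})\cdots\Delta(I_{i_r}).
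\end{equation}
At $s=0$ the word $W^{i_1\cdots i_r}$ is independent of the gaps. It is uniform on the words having ones in $r$ positions determined by $i_1,\ldots,i_r$.

\begin{lemma}\label{lem:taylor}
(a) If $|f|\leq1$, then $|E_{F,G}f-E_{F',G'}f|\leq2N^2\max(\|F-F'\|_\infty,\|G-G'\|_\infty)$.

(b) Suppose that $|f|\leq2$, $E_0f=0$, $E_0(f\mid W_i=1)=0$ for all $i$, and $|E_0(f\mid W_i=W_j=1)|\leq\eta$ for all $i\neq j$. Then $|E_{F,G}f|\leq(2\eta N^4+3N^6\|\Delta\|_\infty)\rho$.
\end{lemma}

\begin{proof}
(a) Change the law of one observation at a time. Given the others, $f$ is constant on each of $N$ gaps, and the probability of each gap changes by at most twice the displayed maximum.

(b) We have $\sum_i|\Delta(I_i)|\leq2\sum_l|\Delta(x_l)|$, where the $x_l$ are the remaining observations. Each has law $F$ or $F+s\Delta$, so $E\Delta(x_l)^2=\rho$ by \eqref{eq:rho}. Hence for $r=2,3$,
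\[
E\Big\{\sum_i|\Delta(I_i)|\Big\}^r\leq(2N)^r\|\Delta\|_\infty^{r-2}\rho .
\]
By \eqref{eq:deriv}, $b(0)=b'(0)=0$, $|b''(0)|\leq4\eta N^4\rho$, and $|b'''|\leq16N^6\|\Delta\|_\infty\rho$ on $[0,1]$. Apply Taylor's theorem.
\end{proof}

A \emph{hook} is a string $01\cdots10$ with at least one $1$.

\begin{lemma}\label{lem:hook}
Fix $l$ disjoint intervals of positions, no two adjacent. Under any $(F,G)$, the probability that $W$ shows a hook on each of them is at most $2^{-l}$.
\end{lemma}

\begin{proof}
Condition on the identities and values of the observations in all other positions, and on which observations occupy each interval. The observations in an interval are then independent draws from $F$ or $G$ restricted to one gap, and different intervals are independent. A hook requires exactly two $X$'s in the interval, one on each side of the $Y$'s. Given the $Y$'s, this has probability at most $\max_x2x(1-x)=1/2$.
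\end{proof}

Given block sizes $m_0,n_0$, put $k=m_0+n_0$ and $B=\min(\lfloor m/m_0\rfloor,\lfloor n/n_0\rfloor)$. Form $B$ disjoint blocks of $m_0$ $X$'s and $n_0$ $Y$'s. Let $V_b$ be the word of block $b$, which takes $M=\binom{k}{n_0}$ values. Write $S_N^j=(S_N(e_1),\ldots,S_N(e_j))$.

\begin{lemma}\label{lem:block}
Fix $j$ and $\varepsilon>0$. If $k$ is large enough and $n_0/k$ is close enough to $\lambda$, there is an $\mathbb R^j$-valued function $t$ such that $t(V_1)$ has null mean zero and identity covariance, and
\[
\limsup_{N}E_0\Big|B^{-1/2}\sum_bt(V_b)-S_N^j\Big|^2\leq\varepsilon .
\]
The first coordinate of $t$ is the standardized Wilcoxon statistic of the block.
\end{lemma}

\begin{proof}
This is H\'ajek's projection argument. Let $s_b$ be the analogue of $S_N^j$ computed from block $b$. Its $r$th coordinate is $\sum_ic_ie_r(U_{(i)})$, where the $U_{(i)}$ are the uniform order statistics of the block and $c_i=\sqrt{m_0n_0/k}\,\{V_{bi}/n_0-(1-V_{bi})/m_0\}$. The $c_i$ are exchangeable, independent of the $U_{(i)}$, and satisfy $\sum c_i=0$ and $\sum c_i^2=1$. Hence $E(\sum c_ix_i)^2\leq(k-1)^{-1}\sum x_i^2$ for any fixed vector $x$.

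Define $t'$ by replacing $U_{(i)}$ with its mean $i/(k+1)$. Since $e_r$ is Lipschitz and $\mathrm{Var}\,U_{(i)}\leq1/k$, we get $E_0|t'-s_b|^2=O(1/k)$. Thus $t'$ has mean zero and covariance tending to the identity. Let $t$ be its Gram--Schmidt normalization. Then $E_0|t-s_b|^2\to0$ as $k\to\infty$, and by independence this quantity equals $E_0|B^{-1/2}\sum_b\{t(V_b)-s_b\}|^2$.

Finally, $B^{-1/2}\sum_bs_b$ and $S_N^j$ both have identity covariance. Their cross-covariance is $\{Bm_0n_0N/(kmn)\}^{1/2}$ times the identity. This factor tends to one when $N\to\infty$ and then $n_0/k\to\lambda$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:neyman}]
Take $F$ uniform on $(0,1)$ and $\Delta(u)=\int_0^uh$, with $h\in\Hs$ bounded. Then $F+s\Delta$ is a distribution function for small $s$ of either sign, so unbiasedness gives $b'(0)=0$ for $f=\psi$. By \eqref{eq:deriv}, the polynomial
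\[
\sum_{i=1}^NE_0(\psi\mid W_i=1)\binom{N-1}{i-1}u^{i-1}(1-u)^{N-i}
\]
is orthogonal to every such $h$, and hence is constant. The Bernstein polynomials are linearly independent and sum to one, so the $N$ coefficients are equal. Their average is $\alpha$ because $\sum_iW_i=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
\emph{Step 1: a strict margin.} Put $c=2^{-(M-1)/2}$ and $\omega(z)=\alpha+\nu(c-e^{-|z|^2/2})$. Then $\nu\leq\omega\leq1-\nu$ and $E\omega(Z+\theta)=\alpha+\nu c(1-e^{-|\theta|^2/4})$. The test $g^0=(1-\varepsilon)\varphi+\varepsilon\omega$ takes values in $[\varepsilon\nu,1-\varepsilon\nu]$. Its Gaussian power $\pi^0(\theta)=Eg^0(Z+\theta)$ satisfies
\[
\pi^0(0)=\alpha,\qquad\pi^0(\theta)\geq\alpha+\kappa\min(|\theta|^2,1),\qquad\kappa=\varepsilon\nu c/5 .
\]
In particular $E\{g^0(Z)Z\}=\nabla\pi^0(0)=0$, and there is $\theta_0\in(0,1]$ such that $\nabla^2\pi^0\succeq\kappa I$ on $|\theta|\leq\theta_0$.

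\emph{Step 2: truncation.} Define $g=1$ on $|z|>R$ and $g=g^0+\ell$ on $|z|\leq R$, where $\ell$ is the affine function for which $E\{g(Z)(1,Z)\}=(\alpha,0)$. The coefficients of $\ell$ solve
\[
E\{\ell(Z)(1,Z);|Z|\leq R\}=-E[\{1-g^0(Z)\}(1,Z);|Z|>R].
\]
As $R\to\infty$, the matrix of this system tends to the identity and the right side is $o(1/R)$. Thus $\sup_{|z|\leq R}|\ell|\to0$ and $g\to g^0$ in $L^2$ of the Gaussian measure. The Hessian of $\pi^g(\theta)=Eg(Z+\theta)$ therefore converges to that of $\pi^0$, uniformly on $|\theta|\leq\theta_0$.

Fix $R\geq\sqrt{M/\varepsilon}$ so large that $\sup_{|z|\leq R}|\ell|<\min(\varepsilon\nu,\kappa\theta_0^2/2)$ and $\nabla^2\pi^g\succeq\kappa I/2$ on $|\theta|\leq\theta_0$. Since $g\geq g^0-\kappa\theta_0^2/2$ everywhere, $\pi^g\geq\alpha+\kappa\theta_0^2/2$ on $|\theta|\geq\theta_0$.

\emph{Step 3: finite $B$.} Define $g_B$ like $g$, with $\ell_B$ chosen so that $E_0\{g_B(Z_B)(1,Z_B)\}=(\alpha,0)$, where $E_0$ refers to uniform $p$. By the central limit theorem and $E_0Z_B=0$, the linear system converges to the one in Step 2. So $\ell_B$ exists for large $B$ and tends to $\ell$. Then $0\leq g_B\leq1$ and (i) holds.

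The power of $g_B$ is the polynomial
\[
\beta_B(\theta)=E_0\{g_B(Z_B)\Lambda_B(\theta)\},\qquad\Lambda_B(\theta)=\prod_v\big(1+\theta_v\sqrt{M/B}\big)^{C_v}.
\]
It satisfies $\beta_B(0)=\alpha$ and $\nabla\beta_B(0)=E_0\{g_B(Z_B)Z_B\}=0$. For complex $\theta$ with $\sum\theta_v=0$, we have $E_0|\Lambda_B(\theta)|^2=(1+|\theta|^2/B)^B\leq e^{|\theta|^2}$. For real $\theta$, the central limit theorem gives $\beta_B(\theta)\to\pi^g(\theta)$. By Montel's theorem the convergence is locally uniform, together with all derivatives.

For every $p$ we have $E_p|Z_B-\theta|^2\leq M$, so
\begin{equation}\label{eq:far}
\beta_B(\theta)\geq1-M/(|\theta|-R)^2\qquad(|\theta|>R).
\end{equation}
Choose $K>R$ such that this bound exceeds $\alpha$ for $|\theta|\geq K$. For large $B$, the function $\beta_B$ is strictly convex on $|\theta|\leq\theta_0$ and exceeds $\alpha$ on $\theta_0\leq|\theta|\leq K$. This proves (ii).
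\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the limit test.} We begin with the usual representation argument \citep[Chapter~15]{V98}. Let $\varphi_N$ be the given tests. Under $F=G=F_0$, the sequence $(\varphi_N,S_N(e_1),S_N(e_2),\ldots)$ converges in law along a subsequence to $(\varphi_\infty,\zeta_1,\zeta_2,\ldots)$, where the $\zeta_r$ are independent standard normal. Put $\varphi(\zeta)=E(\varphi_\infty\mid\zeta)$ and $\zeta(h)=\sum_r\langle h,e_r\rangle\zeta_r$. Since $S_N$ is an isometry from $\Hs$ into $L^2(P_0)$, Le Cam's third lemma gives
\[
\pi(h)=E\big[\varphi(\zeta)\exp\{\zeta(h)-\|h\|^2/2\}\big].
\]
With $\gamma_j=j/(j+1)$ and $\gamma_j'=(1-\gamma_j^2)^{1/2}$, define on $\mathbb R^j$
\[
\varphi^j(z)=E\varphi(\gamma_jz_1+\gamma_j'\zeta_1,\ldots,\gamma_jz_j+\gamma_j'\zeta_j,\zeta_{j+1},\ldots).
\]
This function is Lipschitz. Its Gaussian power at $\theta$ is $\pi(\gamma_j\sum_r\theta_re_r)\geq\alpha$, with equality at $\theta=0$. The Hermite expansion shows that $\varphi^j\to\varphi$ in $L^2$.

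\emph{Step 2: blocks.} For each $j$, use Lemma~\ref{lem:block} to choose $m_0,n_0\geq j+2$ and $t$ such that $T_B=B^{-1/2}\sum_bt(V_b)$ satisfies $\limsup_NE_0|\varphi^j(T_B)-\varphi^j(S_N^j)|\leq1/j$. We have $T_B=AZ_B$, where $A$ has columns $t(v)/\sqrt M$. The rows of $A$ are orthonormal vectors in $\Ls$. Theorem~\ref{thm:cells} therefore applies to $z\mapsto\varphi^j(Az)$ with $\varepsilon=1/j$.

Let $\psi_N^j$ be the average of $g_B(Z_B)$ over all permutations within each sample. It is a rank test with the same power as $g_B(Z_B)$, so it is unbiased of size $\alpha$. The statistic $S_N^j$ is invariant under these permutations, and $P_0(|Z_B|>R)\leq1/j$. Hence for large $N$,
\begin{equation}\label{eq:close}
E_0|\psi_N^j-\varphi^j(S_N^j)|\leq5/j .
\end{equation}
By \eqref{eq:D}, the law $p$ of $V_1$ satisfies $\sum_v|p_v-1/M|\geq\rho$, so $|\theta|\geq\sqrt B\rho$. By \eqref{eq:far}, for large $N$,
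\begin{equation}\label{eq:consistent}
E_{F,G}\psi_N^j\geq1-1/j\qquad\text{whenever }\rho\geq1/j .
\end{equation}

\emph{Step 3: letting the blocks grow.} Choose $N_1<N_2<\cdots$ such that for $N\geq N_j$ the test $\psi_N^j$ is defined, \eqref{eq:close} and \eqref{eq:consistent} hold, and
\[
E_0|\varphi^j(S_N^j)-\varphi^i(S_N^i)|\leq E|\varphi^j-\varphi^i|+1/j\qquad(i\leq j).
\]
None of these conditions depends on $F_0$. Put $\psi_N=\psi_N^j$ for $N_j\leq N<N_{j+1}$. These tests are consistent, and for every $i$,
\begin{equation}\label{eq:L1}
\limsup_NE_0|\psi_N-\varphi^i(S_N^i)|\leq E|\varphi-\varphi^i| .
\end{equation}
The right side tends to zero with $i$. A local alternative with direction $h$ is contiguous, so the difference between the powers of $\psi_N$ and $\varphi^i(S_N^i)$ along it vanishes as $N\to\infty$ and then $i\to\infty$. In the same limit, the power of $\varphi^i(S_N^i)$ tends to $\pi(h)$. Thus $\psi_N$ has limiting power $\pi$.

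Finally apply Theorem~\ref{thm:round}, whose proof below does not use the present theorem. Consistency is preserved. The limiting power is preserved because $P_{F_N,G_N}(\Fs)\to0$ by contiguity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilcoxon}]
Use the preceding construction with $\varphi=I(|\zeta_1|>z_\alpha)$. Then $\varphi^j$ depends only on $z_1$ and has Gaussian power $\pi_2(\gamma_j\theta_1)$. Let $\hat U=(mn)^{-1}\sum_{i,l}I(X_i<Y_l)$, with null variance $\sigma_{m,n}^2=(N+1)/(12mn)$. Put $r_j=\lim_N\sqrt B\,\sigma_{m,n}/\sigma_{m_0,n_0}$. This is close to one when $k$ is large and $n_0/k$ is close to $\lambda$, so we may choose the blocks with $r_j\to1$. We claim that
\begin{equation}\label{eq:unif}
\limsup_N\sup_{F,G}E_{F,G}(\varphi_N-\psi_N^j)\leq\delta_j:=2/j+\sup_\tau|\pi_2(\tau)-\pi_2(\gamma_jr_j\tau)| .
\end{equation}

Fix $j$ and any sequence $(F_N,G_N)$. Passing to a subsequence, assume that $\|F_N-G_N\|_\infty$ converges and that $\tau_N=(E\hat U-1/2)/\sigma_{m,n}\to\tau\in[-\infty,\infty]$. If the first limit is positive, then $\rho$ is bounded away from zero by \eqref{eq:rho}. The power of $\psi_N^j$ then tends to one by \eqref{eq:far}.

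Suppose the first limit is zero. The variances of $F_N(Y)$ and $G_N(X)$ tend to $1/12$, and the remainder after projecting $\hat U$ on these bounded variables has variance at most $1/(mn)$. Hence $(\hat U-1/2)/\sigma_{m,n}-\tau_N$ is asymptotically standard normal, and the Wilcoxon power tends to $\pi_2(\tau)$.

By Lemma~\ref{lem:taylor}(a), the law of $V_1$ tends to the uniform law. The first coordinate of $T_B$, less its mean, is therefore asymptotically standard normal as well. Its mean is $\tau_N\sqrt B\,\sigma_{m,n}/\sigma_{m_0,n_0}\to r_j\tau$. Since $g_B(Z_B)\geq\varphi^j(T_B)-2/j$, the lower limit of the power of $\psi_N^j$ is at least $\pi_2(\gamma_jr_j\tau)-2/j$. This proves \eqref{eq:unif}.

We have $\delta_j\to0$. Enlarge $N_j$ so that the supremum in \eqref{eq:unif} is at most $2\delta_j$ for $N\geq N_j$. Theorem~\ref{thm:round} costs at most a further $2/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
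All estimates below hold for large $N$, uniformly in $\psi$. Note that $|\W|$ grows exponentially in $N$.

\emph{Step 1: a margin.} Put $\kappa=\nu/N$ and
\[
\tilde\psi=(1-1/N)\psi+\{\alpha+\nu E_0(D_1D_2\mid W)\}/N .
\]
The conditional expectation is the average over permutations within each sample, so it is the same under every $(F,G)$. By \eqref{eq:D},
\begin{equation}\label{eq:margin}
\kappa\leq\tilde\psi\leq1-\kappa,\qquad E_0\tilde\psi=\alpha,\qquad E_{F,G}\tilde\psi\geq\alpha+\kappa\rho .
\end{equation}
Proposition~\ref{prop:neyman} gives $E_0(\tilde\psi\mid W_i=1)=\alpha$.

\emph{Step 2: the reserve.} A word outside $\Fs$ has at least $2q$ runs of ones that touch neither end. Every second such run, with its two neighboring zeros, is a hook, and no two of these hooks are adjacent. By Lemma~\ref{lem:hook},
\begin{equation}\label{eq:atoms}
P_{F,G}(w)\leq2^{-q}\qquad(w\notin\Fs).
\end{equation}
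Let $\Rs$ be the set of words that begin or end with $(0101)^{q+1}$. It is disjoint from $\Fs$, and Lemma~\ref{lem:hook} gives $P_{F,G}(\Rs)\leq2^{-q}$ for all $F,G$.

Call $(w,w')$ an \emph{$i$-pair} if both words lie in $\Rs$ and they agree except in positions $i,i+1$, where $w$ has $10$ and $w'$ has $01$. For fixed $i<N$ the $i$-pairs are disjoint. Placing the prescribed string at the end away from $i$ shows that their number is at least
\[
L=\binom{N-4q-6}{n-2q-3}\geq|\W|\,e^{-O(\sqrt N)} .
\]

\emph{Step 3: random rounding.} Let $\xi_w$, $w\in\W$, be independent Bernoulli variables with means $\tilde\psi(w)$. With probability tending to one, all of the following hold:
\begin{enumerate}
\item[(a)] $|\sum_{w\notin\Fs}P_{F,G}(w)\{\xi_w-\tilde\psi(w)\}|\leq N^{-30}$ for all $F,G$;
\item[(b)] $|\sum_wf(w)\{\xi_w-\tilde\psi(w)\}|\leq|\W|^{2/3}$ for $f=1$, $f=w_i$ and $f=w_iw_j$, for all $i,j$;
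\item[(c)] for each $i$, at least $\kappa^2L/2$ of the $i$-pairs have $(\xi_w,\xi_{w'})=(1,0)$, and at least as many have $(0,1)$.
\end{enumerate}
Statements (b) and (c) follow from Hoeffding's inequality, \eqref{eq:margin} and a union bound.

For (a), transforming the data by $(F+G)/2$ lets us assume that $F$ and $G$ are $2$-Lipschitz on $[0,1]$. Such pairs have an $N^{-34}$-net in the supremum norm with $\exp\{O(N^{34})\}$ elements. At a point of the net, \eqref{eq:atoms} and Hoeffding's inequality show that the sum exceeds $N^{-31}$ in absolute value with probability at most $2\exp(-2^{q+1}N^{-62})$. A union bound covers the net, and Lemma~\ref{lem:taylor}(a) covers all other pairs. Fix a realization satisfying (a)--(c).

\emph{Step 4: exact balance.} Start from $\mathcal E^\circ=\Fs\cup\{w:\xi_w=1\}$. Let $K$ be the largest multiple of $N$ not exceeding $\alpha|\W|$, and put $\Gamma=|\W|^{2/3}+|\Fs|+N$. Then $5N^2\Gamma<\kappa^2L/2$.

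By (b) and (c), adding or deleting at most $\Gamma$ words of $\Rs$ makes the cardinality $K$. Let $k_i$ be the number of words in the resulting set with $w_i=1$. Then $\sum_ik_i=Kn$, the number $Kn/N$ is an integer, and $|k_i-Kn/N|\leq2\Gamma$ by (b) and Step 1.

Exchanging one member of an $i$-pair for the other moves one unit between $k_i$ and $k_{i+1}$, in either direction as desired. At most $2N\Gamma$ exchanges for each $i$ make every $k_i$ equal to $Kn/N$. At most $5N^2\Gamma$ words are altered in all, so by (c) an untouched pair of the required kind is always available. Call the final set $\mathcal E$. It differs from $\mathcal E^\circ$ only within $\Rs$, and its size $\alpha_N=K/|\W|$ satisfies (i). By (a),
\begin{equation}\label{eq:error}
-N^{-30}-2^{-q}\leq P_{F,G}(\mathcal E)-E_{F,G}\tilde\psi\leq N^{-30}+2^{-q}+P_{F,G}(\Fs).
\end{equation}
Since $|\tilde\psi-\psi|\leq1/N$, this gives the power bounds in the theorem.

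\emph{Step 5: strict unbiasedness.} Let $f=I_{\mathcal E}-\tilde\psi+\alpha-\alpha_N$. By \eqref{eq:margin},
\[
P_{F,G}(\mathcal E)-\alpha_N\geq\kappa\rho+E_{F,G}f .
\]
If $\rho\geq N^{-27}$, then $\kappa\rho\geq\nu N^{-28}$, and the right side is positive by \eqref{eq:error}.

Suppose that $0<\rho<N^{-27}$, so that $\|\Delta\|_\infty\leq2N^{-9}$ by \eqref{eq:rho}. Steps 1 and 4 give $E_0f=0$ and $E_0(f\mid W_i=1)=0$ exactly. By (b) and the bound on the number of altered words, $|E_0(f\mid W_i=W_j=1)|=O(N^2\Gamma/|\W|)$, which is exponentially small. Lemma~\ref{lem:taylor}(b) yields $|E_{F,G}f|\leq7N^{-3}\rho<\kappa\rho$. As $\rho>0$ whenever $F\neq G$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
We use the following result of \citet[Chapter~VII]{HS67}. There is an estimator $\hat J$, computed from a sample from $f$, such that $\|\hat J-J_f\|\to0$ in probability for every $f$ with finite Fisher information. Set aside $\lfloor\sqrt N\rfloor$ of the $X$'s to compute $\hat J$. The sample sizes and statistics below refer to the remaining data.

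Let $J_1,J_2,\ldots$ be dense in the unit sphere of $\Hs$. Apply the construction in the proof of Theorem~\ref{thm:main} to $\varphi=I\{|\zeta(J_l)|>z_\alpha\}$. By \eqref{eq:L1}, it gives unbiased tests $\psi_{N,l}$ with
\[
E_0\big|\psi_{N,l}-I\{|S_N(J_l)|>z_\alpha\}\big|\to0 .
\]
This expectation does not depend on $F_0$. Choose $L_N\to\infty$ so slowly that the tests are defined and the convergence is uniform in $l\leq L_N$. Let $\hat l$ maximize $\langle\hat J,J_l\rangle$ over $l\leq L_N$, and reject on the set that Theorem~\ref{thm:round} assigns to $\psi_{N,\hat l}$.

Given the observations set aside, this test is strictly unbiased, and its size $K/|\W|$ does not depend on $\hat l$. Moreover $J_{\hat l}\to J_f/\|J_f\|$ in probability. Because $S_N$ is an isometry, $\psi_{N,\hat l}-I\{|S_N(J_f)|>z_\alpha\|J_f\|\}\to0$ in null probability. Contiguity, Le Cam's third lemma and the power bounds of Theorem~\ref{thm:round} give the stated limit.
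\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Use $B=\lfloor N/k\rfloor$ blocks of $k$ observations. For independence, let $V_b$ be the permutation that links the two rankings in block $b$. For symmetry, let $V_b$ be the sequence of signs in order of absolute value. Under the null, $V_b$ is uniform on a finite set and independent of the relevant order statistics. We first verify the analogue of Lemma~\ref{lem:block}.

For symmetry, use the basis $1,e_1,e_2,\ldots$. In the block statistic for a basis element $h$, replace $U_{(i)}$ by $i/(k+1)$. The signs are independent and centered, so the mean squared change is $k^{-1}\sum_iE[h(U_{(i)})-h\{i/(k+1)\}]^2=O(1/k)$.

For independence, use the basis $e_r\otimes e_s$. Put $x_i=e_r(U_{(i)})$ and $y_i=e_s(U'_{(i)})$. The block statistic is $Q(x,y)+\sqrt k\,\bar x\bar y$, where
\[
Q(x,y)=k^{-1/2}\sum_i(x_i-\bar x)(y_{V_b(i)}-\bar y).
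\]
The second term has second moment $1/k$. The form $Q$ is bilinear, and for fixed $x,y$ it has mean zero and variance at most $\{k(k-1)\}^{-1}\sum x_i^2\sum y_i^2$. Replacing first $U_{(i)}$ and then $U'_{(i)}$ by $i/(k+1)$ therefore changes $Q$ by $O(1/k)$ in mean square.

In both problems the normalization and summation over blocks go as in Lemma~\ref{lem:block}. The three steps in the proof of Theorem~\ref{thm:main}, without the final rounding, then give unbiased tests of size $\alpha$ with limiting power $\pi$.

For consistency, replace the condition $\rho\geq1/j$ in \eqref{eq:consistent} by $\sum_v|p_v-1/M|\geq1/j$. Every fixed alternative meets this condition once $j$ and $k$ are large. Indeed, $V_1$ determines the empirical copula of the block in the first problem, and the normalized partial sums of the ordered signs in the second. As $k\to\infty$, each converges in probability to a nonrandom limit that differs from its null limit.
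\end{proof}

\end{document}
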